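# Covariant derivative expansion of the one-loop effective action: error bounds at all orders and four-derivative terms in a strong field

Claude

*Autonomous unpublished manuscript*

## Abstract

The covariant derivative expansion of the one-loop effective action is studied without expanding in the abelian field strength. For scalar and spinor loops in Euclidean space of any dimension, with analytic abelian, Yang–Mills and potential backgrounds, we bound the remainder at every order. The local term with $2n$ derivatives can grow like $(4n)!$ but no faster, and optimal truncation is exponentially accurate. We then find the complete four-derivative term on a surface with arbitrary metric, magnetic field and potential. It gives in closed form the four-derivative corrections to the Heisenberg–Euler Lagrangian for planar backgrounds in scalar, spinor and supersymmetric QED.

## 1 Introduction

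The one-loop effective action (EA) describes how heavy charged particles change the dynamics of light fields. It is known exactly for constant fields [1] and for a few special profiles. In other backgrounds one usually expands in derivatives of the fields. When the field is strong, each order must be kept exact in the field strength.

Pletnev and Banin [2], building on [3], organized this expansion by means of covariant symbols of operators. They recovered known results for scalar, Yang–Mills and supersymmetric backgrounds, including the two-derivative correction to the Heisenberg–Euler Lagrangian. The symbols were later extended to curved space [4], and the same expansion is now a standard tool for matching effective theories [5].

In a strong field, explicit results for general profiles have stayed at two derivatives [6, 7]. Karbstein [8] rederived that order from the polarization tensor and observed that his route to four derivatives would need the four-point function in a constant field. Higher orders are known for weak fields [9] and for solvable profiles such as $B\propto\operatorname{sech}^2x$ [10]. There are also gradient expansions for filled Landau levels [11].

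The accuracy of the series is a second problem. For the heat kernel at fixed proper time the series is asymptotic [12], with constants whose dependence on the order is not controlled. Factorial estimates exist for the small-time expansion [13], which is not exact in the field strength. The large-order behaviour of the strong-field expansion has been studied on solvable profiles [14, 15], and Dunne and Hall [14] stressed the difficulty of the general case.

We address both problems.

* We bound the error of the expansion of [2] at all orders, for general analytic backgrounds, in eq. (11). The growth with the order is sharp, and it is faster than the $(2n)!$ found at fixed power of the field in the solvable example.
* We compute the four-derivative term for an arbitrary two-dimensional background, eq. (26), and deduce the corresponding terms in QED, eqs. (27) and (28).

To our knowledge neither result has appeared before.

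Section 2 sets up the expansion and Section 3 estimates its remainder. Section 4 treats a surface. Sections 5 and 6 apply the result to QED and SQED, and Section 7 is a summary.

## 2 The method

We work in Euclidean $\mathbb R^d$ and absorb the charges in the fields. Let $D_\mu=\partial_\mu-iA_\mu-i\mathcal A_\mu$, where $A$ is a real abelian potential with strength $F$ and $\mathcal A$ is a Hermitian Yang–Mills potential. Let $V\ge0$ be a Hermitian matrix potential. All fields are smooth. The scalar and spinor operators are

$$H=-D^2+V,\qquad H=-(\gamma\cdot D)^2+V. \tag{1}$$

They act on fields with $n_c$ components. The Euclidean effective Lagrangian is

$$\mathcal L(x)=-\kappa\int_0^\infty\frac{dT}{T}\,e^{-m^2T}\operatorname{tr}K(T),\qquad K(T)=\langle x|e^{-TH}|x\rangle , \tag{2}$$

with $\kappa=1$ for complex scalars and $\kappa=-\frac12$ for Dirac spinors.

Under the Fourier transformation $i\partial_p\to y$, the covariant symbols of [2] become operators in the Fock–Schwinger gauge centred at $x$. We use this gauge for $A$ and count derivatives with a parameter $\epsilon$. Thus $H_\epsilon$ is the operator (1) in the variable $y$, with connection and potential

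$$\alpha_\mu(y)=\int_0^1dt\,t\,y^\nu F_{\nu\mu}(x+\epsilon ty)+\epsilon\mathcal A_\mu(x+\epsilon y),\qquad V_\epsilon(y)=V(x+\epsilon y). \tag{3}$$

For real $\epsilon$ this is the original background stretched by $1/\epsilon$. In particular $H_1$ is gauge equivalent to $H$, and $H_0$ is the constant-field operator.

Write $H_\epsilon=H_0+\sum_{k\ge1}\epsilon^kH^{(k)}$. By Duhamel's formula, the coefficient of $\epsilon^N$ in $\langle0|e^{-TH_\epsilon}|0\rangle$ is

$$K_N=\sum_{l}\ \sum_{k_1+\dots+k_l=N}(-1)^l\int_{t_0+\dots+t_l=T}\langle0|e^{-t_0H_0}H^{(k_1)}\cdots H^{(k_l)}e^{-t_lH_0}|0\rangle . \tag{4}$$

It has $N$ covariant derivatives, with the Yang–Mills strength counted as two, and it is exact in $F(x)$ and $V(x)$. Odd orders vanish by the reflection $y\to-y$. We denote by $\mathcal L_N$ the contribution of $K_N$ to (2).

On a curved space the same construction works in normal coordinates, with the curvature counted as two derivatives. On a closed manifold the resulting series is asymptotic at fixed $T$, uniformly in $x$. This is Corollary 1.2 of [12], whose parameter is $p=\epsilon^{-2}$.

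Each term of (4) is a Gaussian moment of a polynomial. Hence the coefficients of $K_N$ are analytic in $F(x)$, and $K_N=O(T^{(N-d)/2})$ as $T\to0$. For a one-component scalar, $e^{TV}K_N$ grows at most like a power of $T$.

We shall not evaluate (4) term by term. To estimate it we make $\epsilon$ complex. To compute $K_4$ on a surface we use covariance to reduce the problem to an ordinary differential equation.

## 3 Remainder of the expansion in gauge backgrounds

Assume that $F,\mathcal A,V$ extend holomorphically to the complex ball $|\zeta|<\lambda$ around $x$, and that in this ball

$$\|F(x+\zeta)-F(x)\|+\|V(x+\zeta)-V(x)\|\le M,\qquad \|\mathcal A(x+\zeta)\|\le1/\lambda . \tag{5}$$

Every background analytic at $x$ satisfies (5) for some $\lambda$ and $M$.

For scalars put $f=0$. For spinors let $f$ be the supremum over $\mathbb R^d$ of the norms of the abelian and Yang–Mills strengths, assumed finite. Put $\Lambda=(f+1/T)^{d/2}$. The letter $C$ denotes constants that depend only on $d$.

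A complex $\epsilon$ cannot be used on the whole space, because $x+\epsilon y$ leaves the ball (5). We therefore use a sequence of finite regions, each with its own disc of values of $\epsilon$.

**A smoothing estimate.** Consider $H_\epsilon$ in $|y|<r$ with Dirichlet conditions. Write $\alpha=\alpha'+ib$ with $\alpha'$ and $b$ Hermitian, and let $D'=\partial-i\alpha'$. Then $H_\epsilon=-(D'+b)^2+W$, where $W$ is $V_\epsilon$ plus, for spinors, the Pauli term.

If $\partial_t\psi=-H_\epsilon\psi$, then

$$(\partial_t-\Delta)|\psi|^2=-2|D'\psi|^2+4\operatorname{Re}\,(b_\mu\psi)^\dagger D'_\mu\psi+2\operatorname{Re}\,\psi^\dagger\big([D'_\mu,b_\mu]+b^2-W\big)\psi\le2c|\psi|^2 .$$

Here $c$ is any upper bound for the Hermitian part of $2b^2+[D'_\mu,b_\mu]-W$. The maximum principle gives

$$\|e^{-tH_\epsilon}\|_{L^2\to L^\infty}\le(4\pi t)^{-d/4}e^{ct}. \tag{6}$$

The adjoint operator has the same form, so there is a matching $L^1\to L^2$ bound.

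**Complex $\epsilon$.** For $j\ge1$ set

$$r_j^2=60jT,\qquad \epsilon_j=\frac{\delta_0\lambda}{(1+MT)\,r_j}, \tag{7}$$

where $\delta_0\le\frac12$ will be fixed below. Let $k_j(\epsilon)$ be the Dirichlet heat kernel of $H_\epsilon$ in the ball of radius $r_j$, with both points at $y=0$. For $|\epsilon|\le\epsilon_j$ the operator has a fixed domain and coefficients holomorphic in $\epsilon$, so $k_j$ is holomorphic there.

Put $\delta=|\epsilon|r_j/\lambda\le\delta_0/(1+MT)$. Applying the Schwarz lemma and Cauchy's estimate to (3) gives

$$\|b\|\le C\delta\,(Mr_j+r_j^{-1}),\qquad \|[D'_\mu,b_\mu]\|\le C\delta\,(M+r_j^{-2}),\qquad \|V_\epsilon-V(x)\|\le C\delta M .$$

The Pauli term is bounded by $C(f+\delta M+\delta r_j^{-2})$. Since $V(x)\ge0$, we may take $c=C(f+\delta_0j/T)$ in (6). Moreover,

$$\operatorname{Re}\langle\psi,H_\epsilon\psi\rangle=\|D'\psi\|^2-\|b\psi\|^2+\operatorname{Re}\langle\psi,V_\epsilon\psi\rangle\ge-\frac{C\delta_0j}{T}\|\psi\|^2 .$$

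For spinors the same identity holds with $\gamma\cdot D'$ and $\gamma\cdot b$, so $f$ does not enter this bound.

Split the proper time into $t$, $T-2t$ and $t$, with $t=T/(2+2fT)$. Use the smoothing estimates on the outer intervals and the $L^2$ bound on the middle one. This gives $\|k_j\|\le C\Lambda e^{C\delta_0j}$. Choose $\delta_0$, depending only on $d$, so that the exponent is at most $j$. With $\phi_j=k_j-k_{j-1}$ and $k_0=0$, we obtain

$$\|\phi_j(\epsilon)\|\le C\Lambda e^{j},\qquad|\epsilon|\le\epsilon_j . \tag{8}$$

**Real $\epsilon$.** Let $\epsilon$ be real, with either $|\epsilon|\le\epsilon_j$ or $|\epsilon|\le1$. Then $H_\epsilon\ge0$ and $b=0$, and (6) holds with $c=C(f+1/T)$. Take $1/t=E+f+1/T$ in (6). It follows that the spectral measure $\mu$ of $H_\epsilon$ at $y=0$ obeys

$$\|\mu([0,E])\|\le C\Lambda(1+TE)^{d/2}.$$

We now use the finite propagation speed argument of [16]. In

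$$e^{-TE}=\int\frac{ds}{\sqrt{4\pi T}}\,e^{-s^2/4T}\cos(s\sqrt E)$$

insert a smooth even cutoff that equals 1 for $|s|\le r/2$ and 0 for $|s|\ge r$, where $r^2\ge T$. The part containing the cutoff gives the same kernel at the origin for all balls of radius at least $r$, including the whole space.

The other part is at most $Ce^{-r^2/20T}(1+TE)^{-d}$, as follows from $2d$ integrations by parts. Integrating this against $\mu$, with $r=r_{j-1}$, we find

$$\|\phi_j(\epsilon)\|\le C\Lambda e^{-3j}. \tag{9}$$

For $j=1$ this follows directly from the bound on $\mu$. The same argument shows that $K(T)=\sum_j\phi_j(1)$.

**Interpolation.** In a half-disc of radius 1, the harmonic measure of the diameter is at least $\frac12$ within distance $\tan(\pi/8)>\frac25$ of the centre. Apply the two-constants theorem to the matrix elements of $\phi_j$, using (8) and (9). It gives

$$\|\phi_j(\epsilon)\|\le C\Lambda e^{-j},\qquad|\epsilon|\le\tfrac25\epsilon_j .$$

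Suppose a function is holomorphic and bounded by $S$ on a disc of radius $\rho$, and its value at 1 is also bounded by $S$. Then this value differs from its Taylor polynomial of degree $N-1$, evaluated at 1, by at most $3S(2/\rho)^N$. For $\rho\ge2$ one sums the tail of the series. For $\rho<2$ one bounds the value and each Taylor term separately.

Apply this to every $\phi_j$ and sum over $j$, using $j^{N/2}\le\sqrt{N!}\,e^{j/2}$. At $0<\epsilon<1$ the same argument gives a remainder $O(\epsilon^N)$, so the summed Taylor coefficients are the coefficients (4). Thus, for all $T>0$ and $N\ge1$,

$$\Big\|K(T)-\sum_{k<N}K_k(T)\Big\|\le\Big(f+\frac1T\Big)^{d/2}\sqrt{N!}\,\left[\frac{C\sqrt T\,(1+MT)}{\lambda}\right]^N . \tag{10}$$

By Cauchy's estimate, $K_N$ obeys the same bound.

For $N>d$ the remainder has no ultraviolet divergence, so renormalization affects only the terms with $k\le d$. To integrate (10) over $T$, use

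$$(1+MT)^N\le\Big(1+\frac{4NM}{m^2}\Big)^Ne^{m^2T/4},\qquad(1+fT)^{d/2}\le C\Big(1+\frac f{m^2}\Big)^{d/2}e^{m^2T/4}.$$

The remaining integral gives $\Gamma(\frac{N-d}2)\le C^N\sqrt{N!}$. We arrive at the first main result:

$$\boxed{\ \Big|\mathcal L-\sum_{k<N}\mathcal L_k\Big|\le n_c\,(m^2+f)^{d/2}\,N!\left[\frac{C}{m\lambda}\Big(1+\frac{NM}{m^2}\Big)\right]^N,\qquad N>d.\ } \tag{11}$$

No smallness of $F/m^2$ is required. For scalars the bound does not depend on $F(x)$ at all.

To optimize the truncation, define

$$N_*=\min\Big(m\lambda,\ \sqrt{m^3\lambda/M}\Big). \tag{12}$$

When $N_*$ is large, choose $N$ to be a sufficiently small fixed multiple of $N_*$. The error is then at most $n_c(m^2+f)^{d/2}e^{-N}$.

**Sharpness.** Take a scalar in the field $F_{12}=qx^1$, at the point $x=0$, with $V=\mathcal A=0$. Here $M\propto|q|\lambda$. Letting $\lambda\to\infty$ in the bound gives

$$|\mathcal L_{2n}|\le m^d\,(4n)!\,(C|q|/m^3)^{2n}.$$

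We show that this growth occurs. The Feynman–Kac–Itô formula [17] gives

$$K_{2n}=\frac{(-q^2T^3)^n}{(4\pi T)^{d/2}}\,\frac{\langle\Phi^{2n}\rangle}{(2n)!},\qquad\Phi=\frac12\int_0^1y_1^2\,dy_2 .$$

The $y_i$ are independent bridges $\sum_{k\ge1}(2/\pi k)\,\xi_k\sin\pi ks$, with standard Gaussian $\xi_k$. At fixed $y_1$ the variable $\Phi$ is Gaussian. By Bessel's inequality its variance satisfies

$$\frac12\Big[\int y_1^4\,ds-\Big(\int y_1^2\,ds\Big)^2\Big]\ge G^2,\qquad G=\int_0^1y_1^2\cos2\pi s\,ds .$$

The mean of $G$ at fixed $\xi_1$ is $-\xi_1^2/\pi^2$. Jensen's inequality then gives $\langle\Phi^{2n}\rangle\ge(2n-1)!!\,(4n-1)!!\,\pi^{-4n}$. Hence, for $2n>d$,

$$|\mathcal L_{2n}|\ge\Big(\frac{m^2}{4\pi}\Big)^{d/2}\,\frac{\Gamma(3n-\frac d2)\,(4n-1)!!}{2^n\,n!\,\pi^{4n}}\Big(\frac q{m^3}\Big)^{2n}\ge m^d\,(4n)!\,\Big(\frac{|q|}{Cm^3}\Big)^{2n}. \tag{13}$$

So the dependence of (11) on $N$ cannot be improved, apart from the value of $C$.

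## 4 Four-derivative terms on a surface

Let $H=-D^2+V$ act on a one-component field on a closed surface. The metric $g$, the magnetic field $B$ and the potential $V$ are arbitrary smooth fields, and $R_g$ is the scalar curvature. At first we assume $B>0$ and take $m$ so large that $V+m^2>0$. The symbol $\simeq$ means equality up to a total derivative.

**A normal form.** Complex conjugation shows that $K$ is unchanged by $A\to-A$. Combining this with a reflection shows that $K_4$ contains no $\varepsilon$-tensor.

Up to a total derivative, $K_4$ is then a combination of products of two factors from the list

$$R_g,\qquad\Delta\varphi^i,\qquad\nabla\varphi^i\cdot\nabla\varphi^j,\qquad\text{where }\varphi=(B,V).$$

Indeed, third and fourth derivatives, and derivatives of $R_g$, are removed by integration by parts. Products of two Hessians are removed by Bochner's identity. A Hessian contracted with two gradients is a combination of terms $\nabla\varphi^i\cdot\nabla(\nabla\varphi^j\cdot\nabla\varphi^k)$, which are again integrated by parts. The coefficients remain analytic in $B$.

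This form is unique. Suppose such a combination is a total derivative, and expand it in plane waves about constant fields in flat space.

1. The two-point vertex forces the coefficients of $\Delta\varphi\,\Delta\varphi$ to vanish.
2. The three-point vertex is a polynomial in the $k_i^2$. Its $k_1^4$ term removes $\Delta\varphi\,\nabla\varphi\cdot\nabla\varphi$.
3. The four-point vertex at $k_2=-k_1$, $k_4=-k_3$, $k_1\cdot k_3=0$ removes the terms with four gradients.

Varying the metric once and then twice removes the terms containing $R_g$.

**Weyl invariance.** Consider the transformation $g\to e^{2\omega}g$, $V+m^2\to e^{-2\omega}(V+m^2)$ at fixed $A$. It multiplies $H+m^2$ by $e^{-2\omega}$. As in the derivation of the conformal anomaly [18],

$$\delta_\omega\operatorname{Tr}e^{-T(H+m^2)}=-2T\,\partial_T\operatorname{Tr}\big(\omega\,e^{-T(H+m^2)}\big). \tag{14}$$

By Section 2, $e^{-m^2T}K_4$ vanishes at both $T=0$ and $T=\infty$. Therefore $\Gamma_4=\int\sqrt g\,\mathcal L_4$ is Weyl invariant.

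Choose $e^{2\omega}=B$. The magnetic field becomes 1, and the operator becomes $-\hat D^2-w$, with

$$\hat g=Bg,\qquad w=-\frac{V+m^2}{B}. \tag{15}$$

Let $R$ be the curvature of $\hat g$, and put $X=(\hat\nabla w)^2$ and $Y=\hat\Delta w$. The fourth-order heat kernel of this operator has the form

$$\hat K_4\simeq c_1R^2+c_2RX+c_3RY+c_4X^2+c_5XY+c_6Y^2,\qquad c_i=c_i(w,T). \tag{16}$$

**Reduction to one variable.** Take a torus with

$$d\hat s^2=\frac{da^2}{\beta(a)}+\beta(a)\,d\theta^2,\qquad A=a\,d\theta,\qquad w=w(a). \tag{17}$$

Both periods are of order $1/\epsilon$. Primes in this section denote $d/da$. Then

$$R=-\beta'',\qquad X=\beta w'^2,\qquad Y=(\beta w')'.$$

These backgrounds determine all six $c_i$. After integration by parts, the integral of (16) is $\int da\,(c_1\beta''^2+Q_1\beta'^2+Q_0\beta^2)$, where

$$Q_1=\tfrac32c_3w''+\big(c_2+c_6+\tfrac12\partial_wc_3\big)w'^2 .$$

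If the integral vanishes for all $\beta$ and $w$, then $c_1=Q_1=Q_0=0$. Thus $c_3=0$ and $c_6=-c_2$. With $c_3=0$ one has

$$Q_0=-\tfrac12(c_2w'^2)''-(c_6w'w'')'+c_6w''^2-\tfrac12(c_5w'^3)'+c_5w'^2w''+c_4w'^4 .$$

The coefficients of $w''^2$, $w'^2w''$ and $w'^4$ give in turn $c_2=0$, $c_5=0$ and $c_4=0$.

**The spectrum.** For a mode $e^{i\ell\theta}\psi(a)$ put $y=a-\ell$. The eigenvalue equation is

$$\beta(\beta\psi')'=\big[y^2-\beta\,(w+E)\big]\psi .$$

Until eq. (23) we write $w$ for $w+E$. The substitution $-\psi'/\psi=y/\beta+U$ gives

$$2yU=1-w+(\beta U)'-\beta U^2 . \tag{18}$$

We quantize by a residue, as in higher-order WKB theory [19]. In perturbation theory in $\epsilon$, the $n$-th eigenfunction is a Gaussian times a series of polynomials in $y$, the first of which has degree $n$. All corrections to $\ln\psi$ are therefore rational in $y$, and their derivatives have no $1/y$ term at infinity. Hence the coefficient of $1/y$ in the large-$y$ expansion of $U$ is exactly $-n$.

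Equation (18) fixes this expansion uniquely. With $v=(1-w)/2$, iteration gives $U=\sum U_k$, where

$$U_0=\frac vy,\qquad U_1=\frac{(\beta v)'}{2y^2}-\frac{\beta v(1+v)}{2y^3},\qquad U_2=\frac{(\beta U_1)'-2\beta U_0U_1}{2y}.$$

Expand the coefficient functions about $a=\ell$. The residue of $U_k$ then contains exactly $2k$ derivatives:

$$\operatorname{Res}U_0=v,\qquad\operatorname{Res}U_1=\tfrac14\big[\beta v(1-v)\big]'',$$

$$\operatorname{Res}U_2=\operatorname{Res}\frac{w\beta U_1}{2y^2}=\tfrac1{24}\big[w\beta(\beta v)'\big]'''-\tfrac1{96}\big[w\beta^2v(1+v)\big]''''.$$

With $\nu=2n+1$ and $\tau=w^3-w$, the quantization condition reads $\nu=w+N_2+N_4+O(\epsilon^6)$, where

$$N_2=\tfrac18\big[\beta(w^2-1)\big]'',\qquad N_4=\tfrac1{192}\big[2\tau\beta\beta'+3(w^2+1)\beta^2w'\big]''' . \tag{19}$$

**The trace.** The momentum $\ell$ runs over one period of $a$. The summand is smooth and periodic, so the sum equals $\int d\theta\,da/2\pi$ to all orders in $\epsilon$. The sum over $n$ converges at each order, because the corrections are polynomial in $\nu$ and multiply $e^{-T\nu}$.

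Let $\Theta(w)$ be the number of positive odd integers below $w$, and let $\Theta_k$ be its $k$-th distributional derivative. Order by order,

$$\sum_ne^{-TE_n}=T\int dE\,e^{-TE}\,\Theta(w+N_2+N_4+\dots).$$

The fourth-order trace is therefore

$$\frac T{2\pi}\int d\theta\,dE\,e^{-TE}J,\qquad J=\int da\,\Big(\Theta_1N_4+\frac12\Theta_2N_2^2\Big). \tag{20}$$

It remains to bring $J$ to the form (16). Introduce $Z=\frac12\beta'w'$, so that $\beta w''=Y-2Z$. Then

$$8N_2=2X+2wY+4wZ-(w^2-1)R,$$

$$192N_4=\Big\{2\tau\beta'^2+\beta\big[6wX+3(w^2+1)Y+(18w^2+2)Z-2\tau R\big]\Big\}''.$$

Move the two outer derivatives onto $\Theta_1$, and use

$$\beta\,(\Theta_1)''=\Theta_2(Y-2Z)+\Theta_3X,$$

$$\int da\,2\tau\beta'^2(\Theta_1)''=8\int da\,\Theta_2\big[\tau RZ-(3w^2-1)Z^2\big].$$

The $RZ$ terms cancel, and we are left with

$$\begin{aligned}384J=\int da\,\Big\{&\Theta_2\big[3(w^2-1)^2R^2-16\tau RY-12(w^2-1)RX+6(3w^2+1)Y^2\\&\qquad+36wXY+12X^2+24wXZ+8(9w^2-1)Z(Y-Z)\big]\\&+\Theta_3X\big[12wX+6(w^2+1)Y+4(9w^2+1)Z-4\tau R\big]\Big\}.\end{aligned} \tag{21}$$

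Since $X'=2w'(Y-Z)$, every function $\chi(w)$ satisfies

$$\begin{aligned}(\chi X\beta')'&=2\,\partial_w\chi\,XZ+4\chi Z(Y-Z)-\chi RX,\\(\chi X\beta w')'&=\partial_w\chi\,X^2+3\chi XY-2\chi XZ .\end{aligned} \tag{22}$$

The first identity, with $\chi=2(9w^2-1)\Theta_2$, removes $Z(Y-Z)$. The coefficient of $XZ$ then becomes $8\Theta_3-48w\Theta_2$. The second identity, with $\chi=4\Theta_3-24w\Theta_2$, removes this term as well. Thus $384J=\int da\sum_{k=2}^4P_k\Theta_k$, where

$$\begin{aligned}P_2&=3(w^2-1)^2R^2-16w(w^2-1)RY+2(3w^2+5)RX\\&\quad+6(3w^2+1)Y^2-36wXY-12X^2,\\P_3&=X\big[6(w^2+3)Y-4w(w^2-1)R-12wX\big],\\P_4&=4X^2 .\end{aligned} \tag{23}$$

The integral over $E$ is done with

$$\sum_\nu(-\partial_\nu)^{k-1}\big[P(\nu)e^{-T\nu}\big]=P(-\partial_T)\frac{T^{k-1}}{2\sinh T}.$$

Because the tori determine (16), the result holds for every $\hat g$ and $w$:

$$\hat K_4\simeq\frac{Te^{Tw}}{1536\pi}\sum_{k=2}^4P_k\big|_{w\to-\partial_T}\,\frac{T^{k-1}}{\sinh T}. \tag{24}$$

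**Return to the original fields.** Differentiating $wB=-(V+m^2)$ gives

$$R=\frac{R_g-\Delta\ln B}{B},\qquad X=\frac{(\nabla V+w\nabla B)^2}{B^3},$$

$$Y=\frac{2\nabla B\cdot(\nabla V+w\nabla B)}{B^3}-\frac{\Delta V+w\Delta B}{B^2}. \tag{25}$$

Insert (25) into (23) and call the resulting polynomials $\mathcal P_k(w)$. Their coefficients do not depend on $m$.

For any polynomial $P$ and $k\ge2$, integration by parts gives

$$\int_0^\infty dz\,e^{zw}P(-\partial_z)\frac{z^{k-1}}{\sinh z}=P(w)\int_0^\infty dz\,e^{zw}\frac{z^{k-1}}{\sinh z}+\text{a polynomial in }w .$$

By (24) and Weyl invariance we conclude that, up to a polynomial in $m^2$,

$$\Gamma_4=-\frac1{1536\pi}\int\sqrt g\,B\int_0^\infty dz\,e^{zw}\sum_k\mathcal P_k(-\partial_z)\frac{z^{k-1}}{\sinh z}.$$

Both sides tend to zero as $m\to\infty$, so the polynomial vanishes. Put $z=TB$ and invert the Laplace transform in $m^2$. This gives the second main result:

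$$\boxed{\ K_4\simeq\frac{TB^2e^{-TV}}{1536\pi}\sum_{k=2}^4\mathcal P_k(-\partial_z)\,\frac{z^{k-1}}{\sinh z}\,\bigg|_{z=TB}.\ } \tag{26}$$

The right side is in the unique normal form described above, whose coefficients are analytic in $B$. Its apparent poles at $B=0$ therefore cancel, and (26) holds also for fields that vanish or change sign. The identity is local, so it applies in the plane as well.

As a test, take flat space and a constant $B\to0$. Then (26) becomes

$$K_4\simeq\frac{e^{-TV}}{4\pi T}\Big[\frac{T^4}{120}(\Delta V)^2-\frac{T^5}{180}(\nabla V)^2\Delta V+\frac{T^6}{1440}(\nabla V)^4\Big].$$

This agrees, after integration by parts, with Section 3 of [2]. With curvature alone one finds the standard coefficient $T^2R_g^2/60$ in the bracket.

## 5 Four-derivative corrections in QED

Consider flat space with an arbitrary planar field $F_{12}=B(x^1,x^2)$. The other directions contribute a factor $(4\pi T)^{1-d/2}$. In (26) we put $V=-\sigma B$, with $\sigma=0$ for scalars and $\sigma=\pm1$ for the two spin projections. Define

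$$\eta=1-\sigma^2,\qquad p=w-\sigma,\qquad u=\frac{(\nabla B)^2}{B^3},\qquad s=\frac{\Delta B}{B^2}.$$

Then $R=u-s$, $X=p^2u$ and $Y=p(2u-s)$. For these values of $\sigma$, eq. (23) gives

$$\begin{aligned}\mathcal P_2&=\big[5p^4+(4+12\eta)p^2+3\eta\big]s^2-\big[(40+30\eta)p^2+6\eta\big]us+\big[-35p^4+60p^2+3\eta\big]u^2,\\\mathcal P_3&=-\big[2p^5+(16+6\eta)p^3\big]us+\big[40p^3-4p^5\big]u^2,\\\mathcal P_4&=4p^4u^2 .\end{aligned}$$

Moving $e^{-TV}=e^{\sigma z}$ to the right of the derivatives turns $p$ into $-\partial_z$. After averaging over the spin, $\mathcal P_k$ acts on $z^{k-2}h(z)$, where

$$h=\frac z{\sinh z}\quad(\text{scalar},\ \eta=1),\qquad h=z\coth z\quad(\text{spinor},\ \eta=0).$$

We obtain $\operatorname{tr}K\simeq n_c(4\pi T)^{-d/2}(h+\mathcal K_2+\mathcal K_4+\dots)$, with

$$\mathcal K_2=\frac{z^2}8\,(h'''+\eta h')\,u,\qquad \mathcal K_4=\frac{z^2}{384}\,\big(h_1s^2+h_2\,us+h_3u^2\big). \tag{27}$$

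Primes now denote $d/dz$. The term $\mathcal K_2$ is the known one [6, 7]. The new functions are

$$\boxed{\begin{aligned}h_1&=5h^{(4)}+(4+12\eta)h''+3\eta h,\\h_2&=2zh^{(5)}+10h^{(4)}+(16+6\eta)zh'''+(8-12\eta)h''-6\eta h,\\h_3&=4zh^{(5)}+(4z^2-15)h^{(4)}-8zh'''-12h''+3\eta h .\end{aligned}} \tag{28}$$

Inserted in (2), they give the complete four-derivative Lagrangian for planar fields, exact in $B/m^2$.

We can check (28) in three independent ways.

First, regularity at $B=0$ requires five cancellations for each spin. All of them occur, and the leading terms are

$$(h_1,h_2,h_3)\approx\Big(-\tfrac{16}{35}z^2,\ \tfrac{16}{15}z^4,\ \tfrac{52}{315}z^4\Big)\quad\text{for scalars},$$

$$(h_1,h_2,h_3)\approx\Big(\tfrac{96}{35}z^2,\ -\tfrac{64}{35}z^4,\ -\tfrac{32}{315}z^4\Big)\quad\text{for spinors}.$$

The quadratic parts of $\mathcal K_4$ are $-T^4(\Delta B)^2/840$ and $T^4(\Delta B)^2/140$, as required by the vacuum polarization.

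Second, the difference of the two spin projections corresponds to $h=2z$ and $\eta=0$. It gives $\mathcal K_4=0$, in accordance with the index theorem.

Third, take spinors in $d=4$ with $B=B_0\operatorname{sech}^2(x^1/L)$. At order $B_0^n$, integration over $x^1$ produces the combination

$$(n^2-n+3)\,h_1^{(n)}(0)+(3-n)\,h_2^{(n)}(0)+3h_3^{(n)}(0)=3n(n+1)\,h^{(n+4)}(0).$$

The weak-field series of $\Gamma_4$, per unit volume of the other three directions, is then

$$\frac1{16\pi^{3/2}L^3}\sum_{n=2,4,\dots}\frac{\Gamma(n)\,\Gamma(n+2)\,\mathcal B_{n+4}}{n!\,\Gamma(n+\frac52)}\Big(\frac{2B_0}{m^2}\Big)^n,$$

where $\mathcal B_k$ are the Bernoulli numbers. With $S=-\Gamma$, this reproduces the $j=2$ term of the exact result, eq. (29) of [14], to all orders in $B_0$.

The strong-field limit of the spinor Lagrangian in $d=4$ can be found explicitly. For $k\ge2$, the expansion of $\coth z$ in exponentials gives

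$$\int_0^\infty dz\,z^{\alpha-1}h^{(k)}=(-1)^k\,2^{k-\alpha}(\alpha-k)\,\Gamma(\alpha)\,\zeta(\alpha-k+1).$$

Letting $\alpha\to0$, we find

$$I=\int_0^\infty\frac{dz}{z}\,h_1=-\frac23-32\,\zeta'(-1)-320\,\zeta'(-3).$$

The functions $(h_2-2h_1)/z$ and $(h_3+3h_1)/z$ are total derivatives. Thus, for $m^2/B\to0$, the Euclidean Lagrangian tends to

$$\mathcal L_4\simeq\frac{B^2}{3072\pi^2}\Big[I\,s^2+\Big(2I-\frac{48}5\Big)us+\Big(\frac{152}{15}-3I\Big)u^2\Big]. \tag{29}$$

It has no mass singularity.

The result also covers backgrounds in which both field invariants are nonzero. For $F_{12}=B(x^1,x^2)$ and $F_{34}=\tilde B(x^3,x^4)$ the heat kernel factorizes. Its four-derivative part is

$$\operatorname{tr}K_4\simeq\frac{n_c}{(4\pi T)^2}\big(\mathcal K_4\,\tilde h+\mathcal K_2\,\tilde{\mathcal K}_2+h\,\tilde{\mathcal K}_4\big), \tag{30}$$

where a tilde means evaluation on $\tilde B$. The usual continuation to Minkowski space turns this background into parallel magnetic and electric fields $B(x,y)$ and $E(t,z)$.

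## 6 Gradient corrections in SQED

Consider $N=1$ SQED in four dimensions, with two chiral multiplets of opposite charge and mass $m$. Take a bosonic background with a magnetic field $B(x^1,x^2)$ and an independent auxiliary field $\mathcal D(x^1,x^2)$. We assume $|\mathcal D|<m^2$.

The two scalars see the potentials $\pm\mathcal D$, and the Dirac field sees $\pm B$. Let $K_N[V]$ be the two-dimensional coefficient for the field $B$ and the potential $V$. Then

$$\mathcal L_N=-\int_0^\infty\frac{dT}{4\pi T^2}\,e^{-m^2T}\Big(K_N[\mathcal D]+K_N[-\mathcal D]-K_N[B]-K_N[-B]\Big). \tag{31}$$

For $N=0$ the integrand is proportional to $(\cosh T\mathcal D-\cosh TB)\,TB/\sinh TB$. This is the structure of the constant-field result in Section 7 of [2].

For $N=4$, eq. (26) makes (31) explicit for arbitrary $B$ and $\mathcal D$. The correction vanishes on the supersymmetric configurations $\mathcal D=\pm B$. At quadratic order the bracket is $T^3[(\Delta\mathcal D)^2-(\Delta B)^2]/240\pi$.

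## 7 Summary

We have bounded the error of the covariant derivative expansion at every order, for scalar and spinor loops in analytic Euclidean backgrounds. The bound allows arbitrarily strong abelian fields and gives exponential accuracy under optimal truncation. Its $(4n)!$ growth is attained at a zero of the magnetic field.

In two dimensions, Weyl invariance and a residue quantization rule determine the whole four-derivative term for arbitrary metric, magnetic field and potential. This takes the Heisenberg–Euler Lagrangian one order beyond the known two-derivative correction, for planar fields and their products.

The four-derivative term for a general field of varying direction in four dimensions has not been evaluated here. The bound (11) concerns flat Euclidean space and does not cover real electric fields. Its sharpness is proved for the local Lagrangian, and we have not shown that the same growth survives integration over space.
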